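\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Wu}{\mathcal{W}_u}
\newcommand{\Wv}{\tilde{\mathcal{W}}_v}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the classification of flexible nets of rigid curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

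\begin{document}
\maketitle

\begin{abstract}
The generators of a one-sheeted hyperboloid and the circular sections of an ellipsoid form nets which may be deformed while each of their curves remains rigid. All real-analytic nets in Euclidean space with this property are determined. No assumption is made on the shape of the curves. Seven explicit classes are obtained. These are the translation nets, the sliceforms, Henrici's confocal hyperboloids, a class of jitterbug nets, a class of nets of conics on surfaces of revolution and two classes of nets of plane cubics. Jitterbug nets are shown to be associated with any pair of spherical curves, any doubly ruled quadric and any planar net of lines. The proof is based on an analysis of the poles of a deformation, regarded first as a function of the deformation parameter and then as a function of the parameters of the net.
\end{abstract}

\section{Introduction}

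Two kinds of movable models of quadrics have been part of mathematical collections since the work of Henrici and Brill in the 1870s. In one of them, rods placed along the generators of a one-sheeted hyperboloid are jointed wherever they cross, and the model moves through a family of confocal hyperboloids. In the other, an ellipsoid is assembled from its circular sections and may be folded flat. Both are described by Hilbert and Cohn-Vossen \cite{HCV}. Akopyan, Bobenko, Schief and Techter \cite{ABST} parametrised the two deformations explicitly, showed that the nets remain diagonal to the lines of curvature and identified the flat positions of suitable samplings with incircular nets. A discrete analogue of the second deformation has since been constructed in \cite{HST}, and the first has been used to design snapping linkages \cite{Stachel}.

The mobility of these models is paradoxical. A grid of $m+n$ rigid curves has $6(m+n)$ degrees of freedom, while its ball joints impose $3mn$ conditions. Nevertheless, there are other examples. Thus, let $n(u)$ and $m(v)$ be any two curves on the unit sphere, and set
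\begin{equation}\label{intro}
 \br(u,v)=\frac{(n-m)\cos\varphi+(m\times n)\sin\varphi}{1-n\cdot m}.
\end{equation}
The curve $u=\mathrm{const}$ is congruent to the stereographic projection of the curve $m$ from the point $n(u)$, whatever the value of $\varphi$. The same applies with $n$ and $m$ interchanged. Hence, all coordinate curves move rigidly as $\varphi$ varies.

This leads to the question of which surfaces carry a flexible net of rigid curves. Here, we give a complete answer for real-analytic nets (Theorem \ref{main}). There are seven classes. Three of them depend on arbitrary functions, and the other four consist of plane algebraic curves of degree at most three.

Any two curves of one family are connected by infinitely many bars of fixed length. Their relative motion is therefore a solution of the Borel--Bricard problem on motions with spherical paths \cite{Borel,Bricard}. Necessary conditions for such motions were derived by Gallet, Nawratil and Schicho \cite{GNS} from the points at infinity, or \emph{bonds} \cite{HSS}, of the configuration curve. We adopt this idea, along with their distinction between inversion and similarity bonds. The net \eqref{intro} is a continuous counterpart of Fuller's jitterbug, the dipolygonids of Verheyen \cite{Verheyen} and the linked Darboux motions of R\"oschel \cite{Roeschel}. Classifications are known for several related structures, such as complete bipartite frameworks in two dimensions \cite{KO}, quadrangular Kokotsakis polyhedra \cite{Izmestiev} and discrete translational surfaces \cite{Nawratil}. We are not aware of an earlier classification of nets of rigid curves or of an earlier occurrence of the classes (v)--(vii) below.

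In Section 2, we present the seven classes and state the theorem. In Section 3, it is shown that a flexible net admits a deformation parametrised by a compact Riemann surface, and the nets which contain straight lines are determined. The poles of the deformation are analysed in Section 4. This leads to the notion of the rank of a family of rigid curves, which is 0, 2 or 3. Families of rank two are classified in Section 5. In Section 6, we prove that the remaining nets are algebraic. The deformation parameter and a parameter of the net may then exchange their roles, and a count of poles shows that the net has rotational symmetry.

\section{Flexible nets of rigid curves}

\begin{definition}
A \emph{net} is a real-analytic map $\br$ from a rectangle in the $(u,v)$-plane to $\R^3$ such that $\br_u\times\br_v\not\equiv0$. The curves $C_u=\br(u,\cdot)$ and $\tilde C_v=\br(\cdot,v)$ form its \emph{first} and \emph{second family}. A \emph{deformation} is a continuous family of analytic maps $\br^t$ with $\br^0=\br$ such that the Euclidean distance between any two points of any coordinate curve is independent of $t$. It is \emph{trivial} if all $\br^t$ are congruent. A net is \emph{flexible} if it admits a non-trivial deformation.
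\end{definition}

We denote by $\Rot_n(\varphi)$ the rotation about the unit vector $n$, and set $N=(0,0,1)$ and $E=e^{i\varphi}$. Points of $\R^3$ are also written as pairs $(w,y)\in\C\times\R$. If $1,f,g$ are linearly independent functions then a curve $pf+qg+\mathrm{const}$ moves rigidly precisely when the scalar products of the vectors $p,q$ are preserved. This is all that is needed to verify that the following formulae define deformations.

\paragraph{(i) Translation nets.} $\br=a(u)+O(t)b(v)$, where $O(t)$ is any path of rotations.

\paragraph{(ii) Sliceforms.} $\br=a(u)+\Rot_N(\varphi)b(v)+f(u,v)N$, where $f$ is any function. This class contains the sections of any surface by two families of parallel planes, in particular the circular sections of an ellipsoid, and the generators of a hyperbolic paraboloid.

\paragraph{(iii) Henrici nets.} These are the generators of the confocal hyperboloids
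\[
 \br=\frac{\big(\sqrt{s+a}\,\cos(u+v),\ \sqrt{s+b}\,\sin(u+v),\ \sqrt{-s-c}\,\sin(u-v)\big)}{\cos(u-v)},
\]
where $a\geq b>c$ and the deformation parameter $s$ ranges over $[-b,-c]$.

\paragraph{(iv) Jitterbug nets.} Let $n(u)$ and $m(v)$ be non-constant unit vectors, let $c(u,v)$ satisfy $c_v\times n=c_u\times m=0$, and let $R\neq0$. We set
\begin{equation}\label{jitter}
 \br=c+R\,\frac{(n-m)\cos\varphi+(m\times n)\sin\varphi}{1-n\cdot m}.
\end{equation}
Either $c$ is constant and $n,m$ are arbitrary, or $c$ is a net of straight lines on a quadric or a plane and $n,m$ are the directions of these lines. If $m_\perp$ is the component of $m$ orthogonal to $n$ then
\[
 \br=c+Rn\cos\varphi-R\,\frac{\Rot_n(\varphi)m_\perp}{1-n\cdot m}.
\]
Thus, $C_u$ rotates about a fixed axis of direction $n(u)$ and oscillates along it, that is, it performs a vertical Darboux motion. By symmetry, so does $\tilde C_v$.

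\paragraph{(v) Rotational nets of conics.} Let $\varepsilon\in\R$ and let $p,q$ be linearly independent vectors. We set
\begin{equation}\label{conic}
 \br=\Rot_N(u)\left[\frac{p\sin(u-v)+q}{\varepsilon-\cos(u-v)}-N\times p\right].
\end{equation}
The deformation consists in rotating the rigid pair $p,q$ in such a way that
\[
 \Theta=(1-\varepsilon^2)(N\cdot p)^2-(N\cdot q)^2+2\varepsilon\,p\cdot(N\times q)
\]
is preserved. Indeed, up to a constant vector, $\Rot_N(-v)\br$ equals the fraction in \eqref{conic} with $p,q$ replaced by $\tilde p=(\varepsilon p_w+iq_w,\,p_y)$ and $\tilde q=(\varepsilon q_w+i(1-\varepsilon^2)p_w,\,q_y)$, and
\[
 \tilde p^2=\varepsilon^2p^2+q^2+\Theta,\quad \tilde p\cdot\tilde q=p\cdot q,\quad
 \tilde q^2=(1-\varepsilon^2)^2p^2+\varepsilon^2q^2-(1-\varepsilon^2)\Theta .
\]
As seen from the pair $p,q$, the axis $N$ moves on the intersection of the unit sphere with a quadric.

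\paragraph{(vi) Cubic nets of the first kind.} For real constants $T\neq0$ and $\kappa$, let $h(v)=Tv-1/(Tv)$ and
\[
 p_1(v)=\Big((T-E)\big(v^2+\tfrac1{TE}\big),\ \tfrac12(v^2-1)h+2v\cos\varphi\Big),\qquad
 p_2(v)=\Big(\frac{T-E}{1-TE},\ \frac h2\Big).
\]
We set
\begin{equation}\label{cubic1}
 \br=\frac{p_1(v)}{u-v}+\Big(\kappa u+\frac{1-\kappa}{u}\Big)p_2(v)+\big(\kappa h-Ev,\ \tfrac12Tv^2\big).
\end{equation}
Up to a term independent of $v$, this equals $p_1(u)/(u-v)+(\kappa h-Tv)p_3(u)$ with $p_3(u)=\big(1,\frac12(u-1/u)\big)$. The lengths of $p_1,p_2,p_3$ and the products $p_1(v)\cdot p_2(v)$ and $p_1(u)\cdot p_3(u)$ do not depend on $\varphi$.

\paragraph{(vii) Cubic nets of the second kind.} For a real constant $c$, we set
\begin{equation}\label{cubic2}
\begin{aligned}
 w&=uv(v-Eu)-E^2u+v/E+c\,\big[E(u-1/u)-(v-1/v)\big],\\
 y&=\tfrac12(u^2-1)(v^2-1)\big(1-c/(uv)\big)+2uv\cos\varphi .
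\end{aligned}
\end{equation}
For fixed $v$, this is an affine function of $u^2v+c/u$ and $u$. The coefficients are $(-E,g)$ and $(v^2-E^2+cE,\ 2v\cos\varphi-cg)$ with $g=\frac12(v-1/v)$, and their scalar products do not depend on $\varphi$. The substitution $(u,v,E)\to(v,u,1/E)$ merely replaces $w$ by $-w/E$, so that the other family is rigid too. For $c=0$, all curves are parabolas.

\medskip
The remainder of the paper is devoted to showing that this list is complete.

\begin{theorem}\label{main}
Every flexible net is a member of a non-trivial deformation of one of the types {\rm(i)--(vii)}, up to a similarity of $\R^3$, restriction to a smaller rectangle, and reparametrisation and interchange of $u$ and $v$.
\end{theorem}

Since nets are analytic, the restriction entails no loss of information.

\begin{corollary}
A flexible net is a translation net, a sliceform or a jitterbug net unless all of its curves are plane algebraic curves of degree at most three.
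\end{corollary}

\begin{remark}
Any sampling of a flexible net is a movable grid of rigid bodies with ball joints. In particular, the lines of any AC-grid or IC-net in the sense of \cite{ABST} are the axes of a movable grid of type (iv). Moreover, if $c$ is constant and $u,v$ are arc lengths on the curves $n,m$ then $|\br_u|=|\br_v|=|R|/(1-n\cdot m)$. Hence, as in the two classical models, the diagonal net $u\pm v=\mathrm{const}$ is orthogonal throughout the deformation. No claim is made about finite grids which are not samplings of flexible nets.
\end{remark}

\section{Algebraic deformations and ruled nets}

From now on, $\br$ is a flexible net. Statements involving $u$ and $v$ refer to generic values, and we shrink the rectangle and superimpose rigid motions on $\br^t$ whenever convenient. We write $f\simeq g$ if $f-g$ is independent of $v$. The scalar product is extended bilinearly to $\C^3$. If $k\neq0$ is isotropic and $k\cdot\br$ is constant along a real curve then this curve is straight, since $k$ and $\bar k$ are independent.

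Let $W$ be the space of analytic functions whose restriction to each coordinate curve is an affine function of $\br$. Such a function is determined by its restrictions to four suitable curves $\tilde C_v$, so that $W$ is finite-dimensional. All deformed nets belong to a real algebraic subset of $W^3$, and $\br$ is a limit of members of this set which are not congruent to it. The Nash curve selection lemma \cite[Prop.~8.1.13]{BCR} states that a point in the closure of a semi-algebraic set is the initial point of an analytic and algebraic arc which otherwise lies in this set. Hence, there exists a non-trivial deformation $\br^t$ which depends algebraically on $t$. We fix such a deformation and regard it as a meromorphic map from a compact Riemann surface $\cT$ with complex conjugation to the complexification of $W^3$.

Let $F$ be the dual of the space spanned by $1$ and the coordinates of all $\br^t$, and let $\Phi(u,v)\in F$ be evaluation at $(u,v)$. Then,
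\[
 \br^t=\pi_t\Phi,\qquad \ell\Phi=1,
\]
where the linear maps $\pi_t$ and $\ell$ have no common kernel. We denote by $L_u$ and $\tilde L_v$ the linear spans of the curves $\Phi(u,\cdot)$ and $\Phi(\cdot,v)$. Rigidity means that $q_t(X)=(\pi_tX)^2$ is independent of $t$ on $L_u\cap\ker\ell$ and $\tilde L_v\cap\ker\ell$.

If the curves $C_u$ are not straight then there is a unique rotation $A(u,t)$ such that
\[
 \br^t_v=A(u,t)\,\br_v,\qquad A(u,0)=1 .
\]
It is determined by two chords of $C_u$ and their vector product. Accordingly, it is meromorphic on $\cT$, and its poles are bounded by a divisor which does not depend on $u$.

\begin{lemma}\label{angle}
If a continuous family of meromorphic rotations with this property has the form $\Rot_{n(u)}(\theta(u,t))$ with $\theta(u,0)=0$ then $\theta$ is independent of $u$.
\end{lemma}

\begin{proof}
The function $e^{i\theta(u,\cdot)}$ is meromorphic on $\cT$, equals $1$ at $t=0$ and has its zeros and poles in a fixed finite set. There are only countably many such functions.
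\end{proof}

\begin{theorem}\label{ruled}
If one family consists of straight lines then the deformation is of type {\rm(i)}, {\rm(ii)} or {\rm(iii)}.
\end{theorem}

\begin{proof}
Suppose that both families are straight. Then, $\Phi$ is doubly ruled, so that it is a plane, a paraboloid or a hyperboloid, and $q_t-q_0$ vanishes on the directions of its lines. In the planar case, there are only two such directions and we obtain (i). If $\Phi=(u,v,uv)$ then $\br^t=ua+vb+uvd$, where $a\cdot b$ is the only scalar product which varies. This is (ii). If $\Phi$ lies on a hyperboloid $J(X)=1$ then $q_t=q_0+s(t)J$. This form is positive definite for generic $t$, and simultaneous diagonalisation yields (iii).

Now, let the curves $\tilde C_v$, but not the curves $C_u$, be straight. We claim that $A$ is independent of $u$. Consider $O(t)=A(u',t)^{-1}A(u,t)$ for a generic pair $u,u'$.

If $L_u\cap L_{u'}$ contains a vector $X\neq0$ with $\ell X=0$ then $O(t)$ fixes $\pi_0X$. By Lemma \ref{angle}, its trace is independent of $(u,u')$, and $u'\to u$ gives $O=1$.

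If $L_u\cap L_{u'}$ contains $X$ with $\ell X=1$ then $(\br(u',v)-\pi_0X)\cdot O(t)(\br(u,v)-\pi_0X)$ is independent of $t$. At a pole of $O$, the leading coefficient is a tensor product of two isotropic vectors, so that $C_u$ or $C_{u'}$ would be straight. Hence, $O=1$ again.

Finally, let the generic intersection be zero, and let $L_0,L_1$ be two generic members. Since $\Phi(\cdot,v)$ is a line, $L_u$ is the graph of a linear map $L_0\to L_1$ which takes $\Phi(0,v)$ to a multiple of $\Phi(1,v)$ for all $v$. Any two such maps are proportional, so that $L_u=\{X+s(u)\phi X:X\in L_0\}$. Since $\dim L_0\geq3$, there exists $X\neq0$ with $\ell X=\ell\phi X=0$. The vectors $a=\pi_tX$ and $b=\pi_t\phi X$ have constant scalar products. They are independent because $L_0\cap L_1=0$, and we may keep them fixed. Then, $A$ is a rotation about $a+sb$ through an angle $\varphi(t)$. But $A$ is rational in $s$, whereas its skew part $\sin\varphi\,(a+sb)/|a+sb|$ is rational only if it vanishes. This proves the claim.

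Thus, we may assume that $\br^t=\br+a(u,t)$. Since $\br^t_u=f(u,v)m(v,t)$ with a unit vector $m$, we have $a_u=f(u,v)(m(v,t)-m(v,0))$, so that $f$ factorises. After reparametrisation, $\br^t=\br_0(v)+u(b(v)+c(t))$ with $c(0)=0$ and $|b+c|=|b|$. The vectors $c(t)$ lie on a sphere, span at least a plane and are orthogonal to $b'$. Hence, either $b$ is constant, which gives (i), or $b'$ has a fixed direction $N$, which gives (ii).
\end{proof}

\section{Bonds}

In the following, neither family is straight, so that also $\br^t_u=B(v,t)\br_u$ with a unique rotation $B$. We denote by $\Wu$ and $\Wv$ the spaces of complex affine functions on $C_u$ and $\tilde C_v$ modulo constants. They have dimension two if the curve is planar and three if it is twisted. They contain the restrictions of all Laurent coefficients of $\br^t$.

Isotropic directions are parametrised by
\[
 e(\lambda)=\big(\tfrac12(1-\lambda^2),\ \tfrac i2(1+\lambda^2),\ \lambda\big),\qquad e(\lambda)\cdot e(\mu)=-\tfrac12(\lambda-\mu)^2,
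\]
with the constant vector $e''=(-1,i,0)$ representing $\lambda=\infty$. Complex rotations act on $\lambda$ by M\"obius transformations. The vector
\[
 z(\lambda,\mu)=\frac{e(\lambda)}{\lambda-\mu}-\frac{e'(\lambda)}2=\frac{e(\mu)}{\lambda-\mu}+\frac{e'(\mu)}2
\]
parametrises the complex sphere $z^2=\frac14$ by its generators, and
\begin{equation}\label{sphere}
 z_\mu=\frac{e(\lambda)}{(\lambda-\mu)^2},\qquad z_\lambda=-\frac{e(\mu)}{(\lambda-\mu)^2},\qquad z_{\lambda\mu}=-\frac{2z}{(\lambda-\mu)^2}.
\end{equation}

Let $\tau$ be a local parameter at a point of $\cT$ and $\cO=\C[[\tau]]$. Quantities without a pole at $\tau=0$ are called regular. We denote by $D_j$ the rotation defined by $D_je(\lambda)=\tau^je(\tau^{-j}\lambda)$.

\begin{lemma}\label{normal}
There exist an integer $\rho\geq0$ and a rotation $G$ over $\C((\tau))$, independent of $u$, such that $G^{-1}A$ is regular if $\rho=0$ and, otherwise,
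\begin{equation}\label{nf}
 G^{-1}Aw=\tau^{-\rho}(k\cdot w)\,e(\lambda)+(h\cdot w)\,e'(\lambda)+\tau^{\rho}(k^*\cdot w)\,e''
\end{equation}
for all vectors $w$. Here, $\lambda,k,h,k^*$ are regular functions of $(u,\tau)$, $\lambda(u,0)$ is not constant, and the only non-zero scalar products of $k,h,k^*$ are $h^2=-k\cdot k^*=1$. One may multiply $G$ on the right by any regular rotation, whereby $\lambda$ undergoes a M\"obius transformation. The columns of all matrices $A(u,\cdot)$ generate the $\cO$-module $\tau^{-\rho}V$, where $V=G\cO^3$.
\end{lemma}

\begin{proof}
Write $-A^Te''=\tau^{-j}k$ with $k$ regular and non-zero at $\tau=0$, and complete $k$ to a suitably oriented regular frame. The rotations which fix $e''$ are the shifts $U_\lambda:e(\mu)\mapsto e(\mu+\lambda)$. Hence, \eqref{nf} holds with $G=1$, $\rho=j$ and a Laurent series $\lambda$. Its terms of order at least $j$ may be absorbed in the frame. Let $j'$ be the order of the first remaining term which depends on $u$, with $j'=j$ if there is none, and let $\lambda_0$ be the sum of the preceding terms. Then, $G=U_{\lambda_0}D_{-j'}$ and $\rho=j-j'$ are as required. If $G^{-1}A$ is multiplied on the left by a regular rotation then the same procedure gives $j=\rho$ and $j'=0$. The last assertion holds because the vectors $e(\lambda(u,0))$ span $\C^3$.
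\end{proof}

Scalar products of elements of $V$ are regular. If the vector $\alpha(u,t)$ is defined by $A_uw=A(\alpha\times w)$ then differentiation of \eqref{nf} gives
\begin{equation}\label{alpha}
 \alpha=-i\tau^{-\rho}\lambda_uk+O(1),\qquad k\times\alpha=k_u .
\end{equation}
We apply the lemma to $B$ as well, writing $l$ in place of $k$. By the theorem on elementary divisors for $2\times2$ matrices, the two rotations may be chosen as $G$ and $GD_\delta$ with $\delta\geq0$. Thus,
\begin{equation}\label{nfB}
 G^{-1}Bw=\tau^{\delta-\tilde\rho}(l\cdot w)\,e(\mu)+(\tilde h\cdot w)\,e'(\mu)+\tau^{\tilde\rho-\delta}(l^*\cdot w)\,e''
\end{equation}
if $\tilde\rho>0$, where $\tau^\delta\mu(v,\tau)$ is regular and non-constant at $\tau=0$.

\begin{theorem}\label{bond}
We have $\tilde\rho=\rho$. If $\rho>0$ then there exists a series $R(\tau)$ of order $-\delta$ such that
\begin{equation}\label{bondeq}
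 k\cdot\br_v=\frac{R\mu_v}{(\lambda-\mu)^2},\qquad \tau^\delta\,l\cdot\br_u=-\frac{R\lambda_u}{(\lambda-\mu)^2}
\end{equation}
up to factors $1+O(\tau^\rho)$.
\end{theorem}

\begin{proof}
We may assume that $G=1$. Since the curves are not straight, $X=k\cdot\br_v$ and $Y=l\cdot\br_u$ do not vanish at $\tau=0$. By \eqref{nf}, $(\br^t_{uv})^2$ has the leading term $\tau^{-2\rho}(X\lambda_u)^2$ if $\rho>0$, and it is regular if $\rho=0$. By symmetry, $\tilde\rho=\rho$.

Let $\rho>0$. Differentiating $e(\mu)\cdot\br^t_u=O(\tau^{\rho-\delta})$ with respect to $v$, we find that $\partial_u(e(\mu)\cdot\br^t_v)=O(\tau^{-\delta})$. Similarly, $\partial_v(e(\lambda)\cdot\br^t_u)=O(1)$. On the other hand,
\[
 e(\mu)\cdot\br^t_v=-\tfrac12\tau^{-\rho}X(\lambda-\mu)^2+O(\tau^{-\delta}),\qquad
 e(\lambda)\cdot\br^t_u=-\tfrac12\tau^{\delta-\rho}Y(\lambda-\mu)^2+O(\tau^{-\delta}).
\]
Hence, the two relations \eqref{bondeq} hold with series $R_1(v,\tau)$ and $R_2(u,\tau)$ in place of $R$. By \eqref{sphere}, this means that
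\[
 \br^t_v-\tau^{-\rho}R_1z_v\in\cO^3,\qquad \br^t_u-\tau^{-\rho}R_2z_u\in D_\delta\cO^3 .
\]
The vector $z$ lies in both modules. Therefore, $z\cdot\br^t_{uv}=\tau^{-\rho}R_j\,z\cdot z_{uv}+O(1)$ for $j=1,2$. Since $R_j\,z\cdot z_{uv}$ has order zero, $R_1/R_2=1+O(\tau^\rho)$.
\end{proof}

Points of $\cT$ with $(\rho,\delta)\neq(0,0)$ are called \emph{bonds}. They are of three kinds.

\paragraph{Inversion bonds: $\rho>0$, $\delta=0$.} Here, $G^{-1}\br^t=\tau^{-\rho}Rz+O(1)$ up to a translation, and
\begin{equation}\label{inv}
 k\cdot\br\simeq\frac{R}{\lambda-\mu}\pmod{\tau^\rho}.
\end{equation}
The same relation holds for $l\cdot\br$ modulo functions of $v$.

\paragraph{Similarity bonds: $\rho>0$, $\delta>0$.} With $\nu=\tau^{-\delta}/\mu$ and the unit $R_0=-\tau^\delta R$, we obtain
\begin{equation}\label{sim}
 k\cdot\br\simeq R_0Z,\qquad \tau^{\rho-\delta}Ge''\cdot\br^t_u=-R_0\lambda_uZ^2\pmod{\tau^\rho},\qquad Z=\frac{\nu}{1-\tau^\delta\lambda\nu}.
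\end{equation}
If we now evaluate $\lambda$ and $\nu$ at $\tau=0$ then the leading coefficients of $G^{-1}\br^t_v$ and $(GD_\delta)^{-1}\br^t_u$ are multiples of $\nu'e(\lambda)$ and $\lambda'\nu^2e(1/\nu)$. Integration shows that
\begin{equation}\label{simW}
 \Wu=\spn\big(\nu,\ \bar\nu,\ \lambda\nu^2+b(v)\big),\qquad \Wv=\spn\big(\lambda,\ \bar\lambda,\ \lambda^2\nu+a(u)\big)
\end{equation}
for some functions $a,b$. To see that equality holds, note that $\nu^2\notin\spn(1,\nu,\bar\nu)$, since otherwise $\nu$ would satisfy a polynomial equation. Thus, the third function is independent of the first two. If these two are dependent then $C_u$ is planar.

\paragraph{Translation bonds: $\rho=0$, $\delta>0$.} Here, $Ge''\cdot\br^t_u=O(\tau^\delta)$, so that
\begin{equation}\label{trans}
 Ge''\cdot\br^t_{uv}=0\quad\mbox{at }\tau=0 .
\end{equation}
The vector $A^TGe''$ is regular, isotropic and non-zero at $\tau=0$. Hence, $\Wu$ contains a non-constant function which does not depend on $u$. The analogous statement holds for $\Wv$.

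\begin{definition}
The \emph{rank} of the first family is the dimension of the span of the vectors $\alpha(u,t)-\alpha(u,t')$ for fixed generic $u$. The rank of the second family is defined likewise.
\end{definition}

Since $\cT$ is compact, this span is generated by the coefficients of the principal parts of $\alpha$. By \eqref{alpha}, it is generated by the coefficients of the series $k$ modulo $\tau^\rho$. It is invariant under conjugation, so that the rank is 0, 2 or 3.

If one family has rank 0 then $\rho=0$ everywhere, and $A$ and $B$ depend on $t$ only. We may assume that $B=1$, whence $A(t)\br_{uv}=\br_{uv}$. Since $A$ is not constant, either $\br_{uv}=0$ or $\br_{uv}$ is parallel to a fixed axis of all $A(t)$. Hence, the following holds.

\begin{theorem}\label{rank0}
If one family has rank $0$ then the deformation is of type {\rm(i)} or {\rm(ii)}.
\end{theorem}

\section{Families of rank two}

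The next lemma does not refer to the net. It applies to any family of rotations $A(u,t)$ which is real for real arguments, analytic in $u$ and meromorphic on $\cT$ with poles bounded independently of $u$.

\begin{lemma}\label{rank2lemma}
If the rank is $2$ then $A(u,t)=O(t)\Rot_{n(u)}(\varphi(t))A(u,0)$, where $O(t)$ is a rotation and $n,\varphi$ are not constant.
\end{lemma}

\begin{proof}
We may assume that $A(u,0)=1$. Let $n(u)$ be the real unit normal of the span of the vectors $\alpha(u,t)$. Then, $k\cdot n=O(\tau^\rho)$, so that $An\in V$ at every point of $\cT$. The scalar products of the vectors $A(u,t)n(u)$ for different $u$ have no poles and are therefore independent of $t$. If $n$ were constant then $An$ would be independent of $u$, and $\alpha$ would be both parallel and orthogonal to $n$. Thus, $An=O(t)n$ for a meromorphic rotation $O(t)$, and Lemma \ref{angle} applies.
\end{proof}

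Let the first family have rank 2, so that we may take $A=\Rot_{n(u)}(\varphi)$. We write $n$ as a positive multiple of $\hat n=(2\lambda,|\lambda|^2-1)$ with $\lambda=\lambda(u)$. Then, $Ae(\lambda)=Ee(\lambda)$ and
\[
 \br^t\simeq H\hat n+2\Re\big(E\zeta e(\lambda)\big)
\]
for a real function $H(u,v)$ and a complex function $\zeta(u,v)$. Explicitly,
\begin{equation}\label{darboux}
 w\simeq2\lambda H+\bar\zeta/E-E\lambda^2\zeta,\qquad y\simeq(|\lambda|^2-1)H+2\Re(E\lambda\zeta).
\end{equation}
We have $V=\cO^3$ everywhere. The bonds with $\rho>0$ are the poles of $E$ and their conjugates, the zeros of $E$. They are all of the same kind, since the spaces $\Wu$ have a finite-dimensional sum in the case \eqref{simW} but not in the case \eqref{inv}. A shift of $\varphi$ multiplies $\zeta$ by a constant phase.

\subsection{Inversion bonds}

\begin{theorem}\label{rank2inv}
If the poles of $E$ are inversion bonds then the deformation is of type {\rm(iv)} or {\rm(vi)}.
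\end{theorem}

\begin{proof}
We take $G=1$ at a pole of $E$. Comparison of \eqref{inv} with \eqref{darboux} shows that $\lambda$ and $\mu$ are independent of $\tau$ modulo $\tau^\rho$, that we may take $\zeta=R/(\lambda(u)-\mu(v))$ with a constant $R$, and that the principal part of $\br^t$ is that of $ERz$ up to a translation.

Suppose that there are no translation bonds. Then, the derivatives of $c=\br^t-2\Re(ERz)$ have no poles on $\cT$, so that $c$ may be taken to be independent of $t$. Since $(\br^t_v)^2$ and $(\br^t_u)^2$ are preserved, $c_v\cdot e(\lambda)=c_u\cdot e(\mu)=0$. Thus, $c_v\parallel n$ and $c_u\parallel m$, where $m$ is related to $\mu$ as $n$ is to $\lambda$. We make $R$ real and use the identity $2z=(n-m+i\,n\times m)/(1-n\cdot m)$ to obtain \eqref{jitter}.

Now, let there be a translation bond, and let $T\neq0,\infty$ be the value of $E$ there. After a rotation of the axes, \eqref{trans} states that $w_{uv}=0$ for $E=T$, that is,
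\begin{equation}\label{Heq}
 2\lambda H+\bar\zeta/T-T\lambda^2\zeta\simeq g(v)
\end{equation}
with a non-constant function $g$. Since $H$ is real,
\[
 (|T|^{-2}+|\lambda|^2)\Im(T\lambda\zeta)+\Im(\bar\lambda g)\simeq0 .
\]
Hence, all functions $v\mapsto\Im(T\lambda\zeta)$ lie in one three-dimensional space. A linear relation between four of them is an algebraic relation between $\mu$ and $\bar\mu$. On the corresponding algebraic curve, the members of this space have only finitely many poles, while the possible poles $\mu=\lambda(u)$ and $\bar\mu=\bar\lambda(u)$ move with $u$. Therefore, $\Im(T\lambda\zeta)\simeq0\simeq\Im(\bar\lambda g)$. By the second relation, $\lambda$ lies on a line through the origin, and we may assume that $\lambda$ and $g$ are real. By the first, $TR\mu'/(\lambda-\mu)^2$ is real for all $\lambda$ in an interval, so that $\mu$ and $TR$ are real. Accordingly, we may normalise $\lambda=u$, $\mu=v$, $R=1$ and $T\in\R$.

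Elimination of $H$ by means of \eqref{Heq} gives $\br^t\simeq p_1(u)\zeta+g\,p_3(u)$ in the notation of class (vi). Equivalently,
\[
 \br^t-p_1(v)\zeta=\Big((T-E)v+g,\ \ \frac{Tv^2}2+\frac u2(g+Tv)-\frac1{2u}\Big(g+\frac1{Tv}\Big)\Big)+a(u,t).
\]
Since $\zeta$ is real, the curves $\tilde C_v$ are planar by the counterpart of \eqref{inv}. Thus, $\Wv$ is spanned by $\zeta$ and a function $\tilde g(u)$ supplied by the translation bond. For fixed $t$, the right-hand side lies in a finite-dimensional space of functions of $u$ which does not depend on $v$. Hence, it is an affine function of $\tilde g$ alone. Differentiation with respect to $v$ now shows that we may take $\tilde g=\kappa u+(1-\kappa)/u$ and $g=\kappa h-Tv$. We arrive at \eqref{cubic1} with $p_2$ replaced by $(\xi(t),\frac12h+\eta(t))$.

The length of this vector is preserved, so that $\eta$ and $|\xi|$ are constant. Its product with $p_1(v)$ is preserved too. The coefficient of $v$ gives $\eta=0$. The coefficients of $v^2$ and $1$ show that $X=\bar\xi(T-E)-(1-TE)$ satisfies $\Re X=c_1$ and $\Re(X/E)=c_2$ with constants $c_1,c_2$. Thus, $\Im X=(c_2-c_1\cos\varphi)/\sin\varphi$. In particular, $\xi$ is rational in $E$. Its modulus is constant on the whole unit circle, so that $X$ is bounded there. Hence, $c_1=c_2=0$ and $\xi=(T-E)/(1-TE)$.
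\end{proof}

\subsection{Similarity bonds}

\begin{theorem}\label{rank2sim}
If the poles of $E$ are similarity bonds then the deformation is of type {\rm(vii)}.
\end{theorem}

\begin{proof}
We fix a pole of $E$ and rotate the axes so that $Ge''\parallel e''$ at $\tau=0$. Then, $\lambda$ and $\zeta=\zeta(v)$ are affine functions of the quantities $\lambda$ and $\nu$ in \eqref{simW}, which therefore holds with $\nu=\zeta$. In particular,
\begin{equation}\label{Hind}
 H\notin\spn(1,\zeta,\bar\zeta).
\end{equation}
The linear form defined by $Ge''$ is proportional to $\bar w+2sy-s^2w$ for some $s=O(\tau)$. By \eqref{darboux}, its value on $\br^t_{uv}$ is
\[
 2sE\,(\lambda'\zeta'+O(\tau))+(2\bar\lambda H)_{uv}+O(\tau).
\]
By \eqref{sim}, the leading coefficient is a multiple of $\lambda'\zeta'(\zeta+\mathrm{const})$. Hence, $sE$ is regular and
\[
 2\bar\lambda H\simeq\lambda P(v)+Q(v),
\]
where $P$ is a polynomial in $\zeta$ of degree at most two. Since $H$ is real, $\Im(\lambda^2P'+\lambda Q')=0$.

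We first show that $\lambda$ lies on a line through the origin. Otherwise, since $\lambda^2\notin\spn(\lambda,\bar\lambda)$, the pairs $(P',Q')$ span a single real line. We may then write $H=f(u)P(v)$ with real $f$ and $P$, where $P$ has degree two by \eqref{Hind}. Thus, $\zeta$ lies on a line or a hyperbola. The $t$-dependent part of $(\br^t_u)^2$ is a cubic polynomial in $\zeta,\bar\zeta$, the cubic terms of which stem from
\[
 4P\,\Re\big(E\zeta\lambda'\,(f\hat n)'\cdot e'(\lambda)\big).
\]
Letting $\zeta$ tend to infinity on that line or hyperbola, we obtain
\[
 0=(f\hat n)'\cdot e'(\lambda)=-f'(1+|\lambda|^2)+f(\bar\lambda\lambda'-\lambda\bar\lambda').
\]
The imaginary part shows that $\lambda/\bar\lambda$ is constant after all.

Accordingly, we may assume that $\lambda=u$ and that $P$ and $Q$ are real, so that
\[
 w\simeq uP+Q+\bar\zeta/E-Eu^2\zeta,\qquad y\simeq\tfrac12(u^2-1)(P+Q/u)+2u\Re(E\zeta).
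\]
By \eqref{simW}, $y$ equals $g(v)(u^2\zeta+a(u))$ modulo affine functions of $u$. The factor $g$ is not constant by \eqref{Hind}, and differentiation with respect to $v$ gives $a\in\spn(1,u,u^2,1/u)$. After adding a constant to $\zeta$, we have $\Wv=\spn(u,\ u^2\zeta+c/u)$. Hence, up to a function of $(v,t)$,
\[
 \br^t=u^2p_2+up_1+p_{-1}/u,\qquad \zeta p_{-1}=c\,p_2,
\]
where
\[
 p_2=(-E\zeta,\tfrac12P)+a_2(t),\quad p_1=\big(P+\xi(t),\ \tfrac12Q+2\Re(E\zeta)+\eta(t)\big),\quad p_{-1}=(0,-\tfrac12Q)+a_{-1}(t).
\]
If $c\neq0$ then the relation between $p_{-1}$ and $p_2$ shows that $\zeta/c$ is real and that $a_2,a_{-1}$ are constant multiples of $N$. If $c=0$ then $Q$ is constant, and preservation of $p_2^2$ together with \eqref{Hind} gives $a_2=(\mathrm{const}\cdot E,\ \mathrm{const})$. Adding constants to $P$, $Q$ and, if $c=0$, to $\zeta$, we achieve in both cases that $a_2=a_{-1}=0$ and $\zeta Q=-cP$.

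By \eqref{Hind}, $P\notin\spn(\zeta,\bar\zeta)$. Hence, preservation of $p_1\cdot p_2$ means that $\eta$ and $\Re(E\zeta\bar\xi)$ are independent of $t$. If $\zeta$ did not lie on a line through the origin then $\xi/E$ would be constant, and the term $2\Re(E^2\zeta^2)$ in $p_1^2$ could not cancel. Thus, we may take $\zeta=v$ and $c$ to be real. Then, $\xi=E(c_1+i\theta(t))$ with a real constant $c_1$, and preservation of $p_1^2$ means that
\[
 2P\,(\Re\xi-c\cos\varphi)+\theta^2+4v^2\cos^2\varphi+4\eta v\cos\varphi
\]
is independent of $t$. It follows that $P$ has degree two, and a scaling of the net makes it monic. The coefficient of $v^2$ gives $\Re\xi-c\cos\varphi=2\sin^2\varphi+c_2$. The coefficient of $v$ gives $\eta=0$ and $P=v^2+P_0$. Finally, $\theta^2+4P_0\sin^2\varphi$ is constant, while
\[
 \theta\sin\varphi=(c_1-c)\cos\varphi-c_2-2\sin^2\varphi .
\]
Hence, $c_1=c$, $c_2=0$, $\theta=-2\sin\varphi$ and $P_0=-1$. This is \eqref{cubic2}.
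\end{proof}

\section{Families of rank three}

In view of Theorems \ref{ruled}, \ref{rank0}, \ref{rank2inv} and \ref{rank2sim}, the following statement completes the proof of Theorem \ref{main}.

\begin{theorem}\label{rank3}
If both families have rank $3$ then the deformation is of type {\rm(v)}.
\end{theorem}

We assume throughout this section that both ranks are 3.

\subsection{Reduction to algebraic nets}

We first observe that $L_u\cap\tilde L_v$ is spanned by $\Phi(u,v)$. Otherwise, there is a real vector $w(u,v)\neq0$ with $Aw=Bw$ for all $t$. At a bond with $\rho>0$, \eqref{nf} and \eqref{nfB} give $k\cdot w=l\cdot w=0$ for $\tau=0$. The direction of $w$ is thus determined by $u$ alone and by $v$ alone, so that it is constant. Then, $\alpha\parallel w$, which contradicts \eqref{alpha}.

We call the net \emph{algebraic} if the arcs $u\mapsto L_u$ and $v\mapsto\tilde L_v$ lie on algebraic curves in the respective Grassmannians.

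\begin{lemma}
It suffices to prove Theorem \ref{rank3} for algebraic nets.
\end{lemma}

\begin{proof}
Consider the Zariski closures of the two arcs. Any member of the first meets any member of the second, and $q_t-q_0$ vanishes on the intersection of $\ker\ell$ with any member near the arcs. A generic point of either arc is a smooth point of its closure. By truncating Taylor series in local algebraic coordinates, we obtain real algebraic arcs in the closures which have contact of any prescribed order with the given arcs. For high orders of contact, the intersections of their members form an algebraic net, deformed by the same maps $\pi_t$. Both of its ranks are 3, because $\alpha$ depends only on the tangent of the arc. If the theorem holds for this net then its lift $\Phi$ is biquadratic, and the algebraic arcs lie on irreducible curves of degree at most six. The order of contact of two distinct curves of this kind is bounded. Hence, these curves are eventually independent of the prescribed order, and they contain the given arcs.
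\end{proof}

From now on, $u$ and $v$ range over the normalisations $\Gamma$ and $\tilde\Gamma$ of the two curves. The maps $\br^t$, $A$, $B$ are rational in $u,v$, and so are the coefficients of $\lambda,\mu,k,l$ used below. A bar denotes the conjugate rational function. By the definition of $\Gamma$, if all members of the spaces $\Wv$ are functions of one rational function $\lambda(u)$ then $\lambda$ has degree one.

\subsection{The polar curves of the net}

\begin{lemma}
There are no similarity bonds.
\end{lemma}

\begin{proof}
Otherwise, the space $\Sigma$ spanned by $1$ and all $\Wu$ is finite-dimensional by \eqref{simW}. There are then no inversion bonds. The space $\Sigma$ is invariant under conjugation and contains $\nu_0^2$ for the function $\nu_0=\nu(v,0)$ of every similarity bond. Fix such a bond, and let $k_0=k(u,0)$.

Suppose that another bond has a leading vector which is parallel to neither $k_0$ nor $\bar k_0$, and let $\nu_1$ be its function. Then, $\Sigma=\spn(1,\nu_0,\bar\nu_0,\nu_1)$ contains the squares of its generators. This is impossible, as is seen at a pole of maximal order.

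Since the rank is 3, we may therefore choose the bond so that $k$ is proportional to $k_0+\tau^jk_1+\dots$ with $0<j<\rho$ and $k_1\not\parallel k_0$. Since $k_1\cdot k_0=0$, the vectors $k_0,\bar k_0,k_1$ form a basis. Hence, $\Sigma$ is spanned by $1,\nu_0,\bar\nu_0$ and the functions $f=k_1\cdot\br(u,\cdot)$. By \eqref{sim}, the coefficients of both $Z$ and $Z^2$ modulo $\tau^\rho$ lie in $\Sigma$. Thus, so do those of $(\nu_0+\tau^jf+\dots)^2$, whence $\nu_0f\in\Sigma$. Choose a pole of $\nu_0$ at which $\bar\nu_0$ has no pole of higher order. Since $\nu_0^2\in\Sigma$, the highest order of a pole in $\Sigma$ at this point is attained by some $f$. It is exceeded by $\nu_0f$, which is a contradiction.
\end{proof}

In the following, the word bond refers to inversion bonds only. For a bond $p$, let $\lambda_p,\mu_p,k_p$ be the values of $\lambda,\mu,k/R$ at $\tau=0$, so that
\[
 k_p\cdot\br\simeq x_p,\qquad x_p=\frac1{\lambda_p(u)-\mu_p(v)} .
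\]
The curve $S_p=\{\lambda_p=\mu_p\}$ in $\Gamma\times\tilde\Gamma$, regarded as a reduced divisor, is the \emph{polar curve} of $p$. On a branch $v=v_i(u)$ of $S_p$, the function $v\mapsto\lambda_p'x_p$ has a simple pole with residue $-v_i'(u)$, which does not depend on $p$. Hence, for fixed generic $u$ and any numbers $c_p$,
\begin{equation}\label{relations}
 \sum c_p\lambda_p'x_p\simeq0\quad\Longleftrightarrow\quad\sum c_pS_p=0 .
\end{equation}
If $S_p=S_q$ then $(\lambda_q,\mu_q)$ is a simultaneous M\"obius transform of $(\lambda_p,\mu_p)$, and we choose the rotations $G$ so that these pairs coincide. If $S_p\neq S_q$ and $\mu_q$ is a M\"obius transform of $\mu_p$ then $S_p$ and $S_q$ have no common component. The same is true with $\lambda$ in place of $\mu$. We call a bond \emph{simple} if $G$ may be chosen so that $\lambda,\mu,k/R,l/R$ are independent of $\tau$ modulo $\tau^\rho$.

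\begin{lemma}\label{cases}
One of the following holds.
\begin{itemize}
\item[\rm(a)] The polar curves do not all coincide, and all bonds are simple. The spaces $\Wu$ and $\Wv$ are spanned by the functions $x_p$.
\item[\rm(b)] The polar curves coincide and some bond is not simple. With $x=x_p$, the spaces $\Wu$ and $\Wv$ are spanned by $x$ and a function $x^*=(\lambda_1(u)-\mu_1(v))x^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_p+\tau^j\lambda_1+\dots$ and $\mu=\mu_p+\tau^j\mu_1+\dots$ with $0<j<\rho$. By \eqref{inv}, $x^*=(\lambda_1-\mu_1)x_p^2$ belongs to $\Wu$ and $\Wv$. If it is a multiple of $x_p$ in one of these spaces then $\lambda_1=f(\lambda_p)$ and $\mu_1=f(\mu_p)$ for a polynomial $f$ of degree at most two, and these terms are removed by a change of $G$. Thus, either we find a function $x^*$ independent of $x_p$, or $\lambda,\mu$ may be made independent of $\tau$ modulo $\tau^\rho$. In the latter case, $k/R-k_p$ is orthogonal to $C_u$ modulo $\tau^\rho$.

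Suppose that some $S_q$ has a component outside $S_p$. The leading Laurent coefficient $w\neq0$ of $\br$ at a generic point of this component satisfies $Aw=Bw$. Since $\lambda_p\neq\mu_p$ there, \eqref{nf} and \eqref{nfB} give $k\cdot w=O(\tau^\rho)$. If $w^2\neq0$, it follows that the isotropic vector $k$ has a constant direction modulo $\tau^\rho$. If $w^2=0$, we note that $G^{-1}Aw$ is isotropic and its products with $e(\lambda)$ and $e(\mu)$ are $O(\tau^\rho)$. Hence, it is itself $O(\tau^\rho)$, and $k\parallel w$ modulo $\tau^\rho$ by \eqref{nf}. The same applies to $l$. Thus, no independent $x^*$ occurs, and $p$ is simple.

Suppose now that $S_p$ contains all polar curves, so that $S_p=\bar S_p$. Then, $k_p$ and $\bar k_p$ both represent multiples of $x_p$. Hence, $C_u$ is planar, and its normal lies in $\spn(k_p,\bar k_p)$ and is not orthogonal to $k_p$. The same applies to $\tilde C_v$. If no independent $x^*$ occurs then $p$ is simple because $k$ and $l$ are isotropic. If some $S_q\neq S_p$ then $\Wu=\spn(x_p,x_q)$, so that $x^*$ has at most simple poles. In this case, $\lambda_1=\mu_1$ on $S_p$, and a comparison of residues gives $x^*\simeq(\lambda_1'/\lambda_p')x_p$.

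This shows that all bonds are simple unless all polar curves coincide. The vectors $k_p$ then span $\C^3$, as do their counterparts for the second family, which gives (a). If the polar curves coincide then every $k_q$ is parallel to $k_p$ or $\bar k_p$. Since the rank is 3, some bond is not simple, which gives (b).
\end{proof}

\subsection{Poles with respect to the parameters of the net}

We now interchange the roles of $u$ and $t$. Let $s$ be a local parameter at $u_0\in\Gamma$, and let $M$ be the $\C[[s]]$-module generated by the rows of all matrices $A(\cdot,t)$. By Lemma \ref{normal} applied to $A^{-1}$, it is the image of $s^{-m}\C[[s]]^3$ under a rotation, where $m=m(u_0)\geq0$. It has the following properties.
\begin{itemize}
\item[(M1)] Scalar products of elements of $M$ have poles of order at most $2m$. Their coefficients of $s^{-2m}$ define a non-degenerate form on $M/sM$.
\item[(M2)] If $Aw$ and $Aw'$ are regular at $u_0$ for all $t$ then $w\cdot w'$ vanishes to order at least $2m$.
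\item[(M3)] At every bond, the coefficients of $k$ and $\lambda^2k$ modulo $\tau^\rho$ belong to $M$.
\end{itemize}
The last property follows from \eqref{nf}. The divisor $\Delta=\sum m(u_0)\,u_0$ is non-zero since the rank is positive. It is invariant under conjugation and contains no real points, since real rotations are bounded.

We may replace $A$ and $\br_v$ by $AO(u)$ and $O(u)^{-1}\br_v$ for any real rotation $O(u)$, and refer to this as a change of frame. The first family is termed \emph{rotational} if, after a change of frame and a rigid motion,
\begin{equation}\label{rotational}
 A(u,t)=\Rot_N(\psi(u))\,A_2(t).
\end{equation}

\begin{lemma}\label{degree2}
The first family is rotational if $\deg\Delta=2$. This is the case if $\Wv$ is spanned by $(\lambda-a)^{-1}$ and either $(\lambda-b)^{-1}$ or $(\lambda-a)^{-2}$, where $\lambda=\lambda(u)$ and $a(v),b(v)$ are not constant.
\end{lemma}

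\begin{proof}
If $\deg\Delta=2$ then $A^{-1}$ has rank 2 as a family which is parametrised by $t$ and meromorphic on $\Gamma$. Lemma \ref{rank2lemma} yields \eqref{rotational}. Under the second assumption, $\lambda$ has degree one. For generic $v_1,v_2,v_3$, each function $\br_j=\br(\cdot,v_j)$ has two poles, and these lie outside $\Delta$. Hence, the square of
\[
 (\br_2-\br_1)\times(\br_3-\br_1)=\br_1\times\br_2+\br_2\times\br_3+\br_3\times\br_1
\]
is a non-zero function with at most 12 poles. By (M2), it vanishes on $4\Delta$. Since $\deg\Delta$ is even and positive, it equals 2.
\end{proof}

\begin{definition}
The first family is \emph{separated} if, after a rational change of frame, the direction of $k$ modulo $\tau^\rho$ is independent of $u$ at every bond and
\begin{equation}\label{sigma}
 k_p=k_p^0/\sigma_p(u),\qquad \operatorname{div}\sigma_p=\Delta-2\lambda_p^*(\infty)
\end{equation}
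with constant vectors $k_p^0$.
\end{definition}

\begin{lemma}\label{sep}
The first family is separated or the second family is rotational.
\end{lemma}

\begin{proof}
At a point $u_0$, set $\hat k_p=k_p$ if $\lambda_p(u_0)$ is finite and $\hat k_p=\lambda_p^2k_p$ otherwise. By (M3), $\hat k_p\in M$.

\emph{Case} (a). The vectors $k_p$ have at least four distinct directions. Suppose that, for three distinct directions, the functions $\mu_p$ are M\"obius transforms of each other. If $C_u$ is planar then at most two isotropic directions represent multiples of the same function. Hence, two of the three polar curves differ, and Lemma \ref{degree2} shows that the second family is rotational. If $C_u$ is twisted then the three polar curves are distinct, have no common components and have the same degree $d$ in $v$. By conjugation, there is a fourth direction for which the polar curve has degree $d$. Since no three points of a conic are collinear, \eqref{relations} shows that this curve is the sum of the other three, which is impossible.

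We may therefore assume that there is no such triple. Since $\Wv$ is spanned by the $x_p$, the net $\br^t$ is regular at $(u_0,v)$ for every $u_0$ and generic $v$. Hence, $k\mapsto k\cdot\br$ induces a linear map from $M/sM$ to functions of $v$ modulo constants. It takes $\hat k_p$ to a M\"obius transform of $\mu_p$. Consequently, $\hat k_p\notin sM$, and two directions can merge in $M/sM$ only if their functions $\mu_p$ are M\"obius transforms of each other. Any four directions may thus be numbered so that, at all points of $\Gamma$, only the first and second or the third and fourth can merge. Their cross-ratio on the conic of isotropic directions then has neither zeros nor poles. It is therefore constant and, since it differs from 1, no directions merge at all.

The cross-ratio of $k_p,\bar k_p,k_q,\bar k_q$ determines the angle between the real vectors $ik_p\times\bar k_p$ and $ik_q\times\bar k_q$. Hence, a real change of frame makes all directions constant. It is rational, being determined by three directions. Since these remain distinct in $M/sM$, we have $M=s^{-m}\C[[s]]^3$ in the new frame. Now, \eqref{sigma} expresses the fact that $\hat k_p\in M\setminus sM$.

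\emph{Case} (b). Since the polar curve is its own conjugate, $\bar\lambda_p$ is a M\"obius transform of $\lambda_p$. Thus, $\lambda_p$ maps real points to a circle, and we may assume that $\lambda_p$ and $\mu_p$ are real. Every $k_q$ then equals $k_p$ or $\bar k_p$. If $\mu_1$ is a polynomial in $\mu_p$ of degree at most two then the second family is rotational by Lemma \ref{degree2}. We assume that it is not.

Let $w(u)$ be the coefficient of $x^*$ in the expansion of $\br(u,\cdot)$ in terms of $1,x,x^*$. It is orthogonal to $k_p$ and $\bar k_p$, so that $w^2\not\equiv0$. Suppose that $\lambda_p(u_0)$ is finite and that $\lambda_1$ has a pole of order $j\geq0$ at $u_0$. Then, $s^j\br^t$ is regular at $(u_0,v)$ since $\Wv=\spn(x,x^*)$. The functions $1,x,s^jx^*$ of $v$ are regular and linearly independent at $u_0$. Hence, the coefficient $Aw$ of $x^*$ in $\br^t$ is regular. At a pole of $\lambda_p$, the substitution $(\lambda,\mu)\to(-1/\lambda,-1/\mu)$ replaces $x^*$ by $\lambda_p^2x^*$ modulo $1$ and $x$, so that $Aw/\lambda_p^2$ is regular. By (M1) and (M2),
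\[
 \operatorname{div}(k_p\cdot\bar k_p)\geq-2\Delta+4\lambda_p^*(\infty),\qquad \operatorname{div}(w^2)\geq2\Delta-4\lambda_p^*(\infty).
\]
The product of the two functions is therefore constant, and both inequalities are equalities. It follows that
\[
 k_p,\qquad \bar k_p,\qquad (k_p\cdot\bar k_p)\,w,
\]
multiplied by $\lambda_p^2$ at the poles of $\lambda_p$, form a basis of $M$ at every point of $\Gamma$. Their Gram matrix is constant up to the factor $k_p\cdot\bar k_p$. Comparison of the third vector with $k_p\times\bar k_p$ shows that this factor is of the form $\sigma^{-2}$ with $\sigma$ rational. Hence, in a suitable frame, the three vectors are constant vectors divided by $\sigma$, which gives \eqref{sigma}. Finally, we expand $k$ modulo $\tau^\rho$ in this basis and divide by the leading coordinate. By (M3), the resulting coefficients are regular on all of $\Gamma$, so that they are constant.
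\end{proof}

\begin{lemma}\label{seprot}
A separated family is rotational.
\end{lemma}

\begin{proof}
Since $k_u\parallel k$ modulo $\tau^\rho$, the relations \eqref{alpha} give $k\cdot\alpha=O(\tau^\rho)$, and $A\alpha\in V$ at every point of $\cT$. Hence, the scalar products of the vectors $A\alpha(u,t)$ for all values of $u$ are independent of $t$.

Let $C_u$ be twisted, so that we are in case (a). By \eqref{relations}, the vectors $\lambda_p'k_p$ satisfy the same linear relations with constant coefficients as the divisors $S_p$. They have at least four distinct constant directions, no three of which are coplanar. Thus, they are constant up to a common factor $f(u)$. By \eqref{alpha}, $\alpha=f(u)(X(t)+d(u))$. Since $\alpha^2$ is independent of $t$, the curve $X(t)$ lies on a sphere with centre $-d(u)$. It lies in no plane, so that $d$ is constant. Integration of $A_u=A(\alpha\times\cdot)$ gives \eqref{rotational}.

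Let $C_u$ be planar. If the vectors $A\alpha$ are parallel for all $u$ then \eqref{rotational} holds. Otherwise, a rigid motion makes them independent of $t$, so that
\[
 A=A_1(u)A_2(t).
\]
Since $V$ contains these constant vectors and their vector products, $V=\cO^3$ and every $G$ is regular. The leading coefficient of \eqref{nf} at a bond $p$ gives
\begin{equation}\label{left}
 A_1(u)\,e_p=G(0)\,e(\lambda_p)/\sigma_p
\end{equation}
for a constant isotropic vector $e_p$. We claim that $A_1$ is a rational function of some $\lambda_p$.

Suppose that $S_p=S_q$ but $e_p\not\parallel e_q$. Then, $\lambda_p=\lambda_q$, and $\sigma_p/\sigma_q$ is constant by \eqref{sigma}. The scalar product of two rotated copies of $e(\lambda)$ is the square of a polynomial in $\lambda$. Since $e_p\cdot e_q\neq0$, it follows from \eqref{left} that $\sigma_p$ is a polynomial in $\lambda_p$. This proves the claim in this case.

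Otherwise, the direction of $e_p$ is determined by $S_p$. Then, no polar curve is its own conjugate, and we are in case (a). The polar curves span a two-dimensional space, which contains at most three reduced divisors. Hence, there are exactly two, $S_p$ and $\bar S_p$. Since the bonds are simple, \eqref{left} holds modulo $\tau^\rho$ with $G(\tau)$ and a series $e_p(\tau)$. If the direction of $e_p(\tau)$ is not constant modulo $\tau^\rho$ then its first deviation is a non-isotropic vector $e^1\perp e_p$ such that $\sigma_pA_1e^1$ is polynomial in $\lambda_p$. As $e_p\times e^1$ is a non-zero multiple of $e_p$, the vector product with \eqref{left} shows that $\sigma_p$ is rational in $\lambda_p$, and so is $A_1$. If the direction is constant at all bonds then $A_2^Tn$ has no poles for the real vector $n$ orthogonal to $e_p$ and $\bar e_p$. Then, $A_2(t)A_2(0)^{-1}$ is a rotation about $n$, and the rank is at most 2. This contradiction proves the claim.

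The series $\lambda$ modulo $\tau^\rho$ at all bonds are determined by $A$. Hence, $\Wv$ consists of functions of $\lambda_p$, so that $\lambda_p$ has degree one. By \eqref{sigma}, $\deg\Delta=2$, and Lemma \ref{degree2} applies.
\end{proof}

\subsection{Rotational families}

\begin{proof}[Proof of Theorem \ref{rank3}]
By Lemmas \ref{sep} and \ref{seprot}, we may assume that \eqref{rotational} holds with $\psi=u$. We write $\br^t_v=\Rot_N(u)A_2(t)\gamma_v$, where $\gamma=O(u)^{-1}\br$. Since the rank is 3, the curve $\alpha(t)=A_2(t)^{-1}N$ lies in no plane.

At a bond, $V$ is invariant under the rotations $\Rot_N(u)$, so that $N\in V$. Hence, we may choose $G$ such that $GN=N$ and $\lambda=e^{iu}$. With $\mu=e^{i\theta}$, the relation \eqref{inv} becomes
\begin{equation}\label{cot}
 K(\tau)\cdot\gamma\simeq\cot\tfrac12\big(u-\theta(v,\tau)\big)\pmod{\tau^\rho},
\end{equation}
where the multiple $K$ of $k$ is independent of $u$. The coefficients of these series $K$ span $\C^3$. For a vector $p$, we introduce the hyperboloid of revolution
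\[
 Y(p;u,\theta)=\Rot_N(u)\big[p\cot\tfrac12(u-\theta)-N\times p\big]=\Rot_N(\theta)\big[p\cot\tfrac12(u-\theta)+N\times p\big].
\]

In case (a), the polar curves are given by $u=\theta_j(v)$. They have no common components and are linearly independent. If $C_u$ were twisted, there would be at least four of them, which contradicts \eqref{relations}. Thus, there are exactly two. By \eqref{cot}, $\gamma\simeq\sum_jw_j\cot\frac12(u-\theta_j)$ with constant independent vectors $w_1,w_2$. If $p_j=A_2(t)w_j$ then
\[
 \br^t=Y(p_1;u,\theta_1)+Y(p_2;u,\theta_2)+a(u,t).
\]
The components of $a$ lie in $\Wv$ for all $v$. Since the poles of the members of $\Wv$ move with $v$, the term $a$ is independent of $u$ and may be omitted. Rigidity of $\tilde C_v$ requires that $p_1\cdot\Rot_N(\chi)p_2$ be preserved, where $\chi=\theta_2-\theta_1$. Thus,
\[
 (1-\cos\chi)(N\cdot p_1)(N\cdot p_2)+\sin\chi\;p_1\cdot(N\times p_2)
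\]
is independent of $t$. But $p_1\cdot(N\times p_2)=\alpha(t)\cdot(w_2\times w_1)$ is not constant. Hence, $\chi$ does not depend on $v$. Since conjugation permutes the two polar curves, we may write $\theta_1=v-c$ and $\theta_2=v+c$ with $v$ real and $c$ real or imaginary. We obtain \eqref{conic} with $\varepsilon=\cos c$, $p=p_1+p_2$ and $q=(p_2-p_1)\sin c$.

In case (b), we may take $\theta(v,0)=v$ at all bonds, and we set $f=\cot\frac12(u-v)$. At a bond which is not simple, $\theta=v+\tau^j\chi(v)+\dots$ with $0<j<\rho$ and $\chi\not\equiv0$. By \eqref{cot}, the vectors $K(0)$ and $\bar K(0)$ represent $f$, and the coefficient of $\tau^j$ in $K$ represents $-\chi f_u$. These three vectors form a basis, so that $\gamma\simeq w_1f+w_2\chi f_u$ with constant independent $w_1,w_2$. As before,
\[
 \br^t=Y(p_1;u,v)-\chi\,\partial_vY(p_2;u,v).
\]
Up to a function of $(v,t)$, this equals $\Rot_N(v)\big[(p_1-\chi N\times p_2)f+\chi p_2f_u\big]$. Hence,
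\[
 \chi\,(N\cdot p_2)^2+2\,p_1\cdot(N\times p_2)
\]
is independent of $t$, and $\chi$ is again constant. We obtain \eqref{conic} with $\varepsilon=1$, $p=p_1$ and $q=-\chi p_2$.

In both cases, $p$ and $q$ are real because $\br^t$ is real. They form a rigid pair, and $\Theta$ is preserved because the curves $\tilde C_v$ are rigid. This completes the proof of Theorem \ref{rank3} and, with it, that of Theorem \ref{main}.
\end{proof}

\end{document}
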